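\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sph}{{\mathbb S}^{N-1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\V}{\widetilde V}
\newcommand{\e}{\varepsilon}
\newcommand{\const}{{\rm const}\,}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Local asymptotics by variation of constants]
{Local asymptotics for heat equations with inverse-square potentials
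by variation of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A short proof is given of the classification, due to Felli and
Primo, of the behavior at the singularity of solutions to linear and
subcritical semilinear heat equations with an inverse-square potential.
No monotonicity formula or blow-up argument is needed. The result is read
off from the variation of constants formula, by means of a Green function
estimate which rests on one integration by parts for Laguerre polynomials.
The proof also removes all assumptions on derivatives of the perturbation
and gives a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the behavior as $t\to0^+$ of
$u(\sqrt t\,x,t)$, where $u$ solves the backward equation
\begin{equation}\label{prob}
u_t+\Delta u+\frac{a(x/|x|)}{|x|^2}\,u+f(x,t,u)=0
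\quad\text{in }\R^N\times(0,T),
\end{equation}
with $N\geq3$ and $a\in L^\infty(\Sph)$. The potential scales like the
Laplacian and therefore changes the local behavior of solutions at leading
order, see \cite{BaGo,VZ}. Felli and Primo \cite{FP} proved that, for a
nontrivial solution, $u(\sqrt t\,x,t)$ is asymptotic to $t^\gamma g(x)$,
where $\gamma$ is an eigenvalue and $g$ an eigenfunction of a singular
Ornstein-Uhlenbeck operator. Our purpose is to obtain their result by a more
elementary argument.

Two kinds of perturbation are allowed. In the linear case,
$f(x,t,\xi)=h(x,t)\xi$, where $h$ is measurable and, for some $\e\in(0,2)$,
\begin{equation}\label{eq:h}
|h(x,t)|\leq C_h(1+|x|^{-2+\e})
\quad\text{for all }t\in(0,T)\text{ and a.e. }x\in\R^N.
\end{equation}
In the semilinear case, $f$ is continuous and, for some
$1<p<\frac{N+2}{N-2}$,
\begin{equation}\label{eq:semi}
|f(x,t,\xi)|\leq C_f(|\xi|+|\xi|^p),
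\qquad u\in L^\infty(0,T;L^{p+1}(\R^N)).
\end{equation}

We keep the functional setting of \cite{FP}. With
$G(x,t)=t^{-N/2}e^{-|x|^2/(4t)}$, let $\cL_t=L^2(\R^N,G(x,t)\,dx)$ and let
$\cH_t$ be the completion of $C_{\rm c}^\infty(\R^N)$ in the norm given by
$$
\|\phi\|_{\cH_t}^2=\int_{\R^N}\big(t|\nabla\phi|^2+\phi^2\big)G(x,t)\,dx.
$$
We write $\cL=\cL_1$ and $\cH=\cH_1$. The operator
$L=-\Delta+\frac x2\cdot\nabla-\frac{a(x/|x|)}{|x|^2}$ acts from $\cH$ to
its dual $\cH^\star$ by
$$
\langle Lv,\phi\rangle=\int_{\R^N}\Big(\nabla v\cdot\nabla\phi
-\frac{a(x/|x|)}{|x|^2}\,v\phi\Big)G(x,1)\,dx.
$$

\begin{Definition}\label{def:sol}
A function $u\in L^1_{\rm loc}(\R^N\times(0,T))$ is a weak solution to
\eqref{prob} if $\|u(\cdot,t)\|_{\cH_t}$ and
$\|u_t+\frac{\nabla u\cdot x}{2t}\|_{\cH_t^\star}$ belong to $L^2(\tau,T)$
for every $\tau\in(0,T)$ and, for a.e. $t$ and all $\phi\in\cH_t$,
$$
{}_{\cH_t^\star}\Big\langle u_t+\frac{\nabla u\cdot x}{2t},\phi
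\Big\rangle_{\cH_t}
=\int_{\R^N}\Big(\nabla u\cdot\nabla\phi-\frac{a(x/|x|)}{|x|^2}\,u\phi
-f(x,t,u)\phi\Big)G(x,t)\,dx.
$$
\end{Definition}

\begin{remark}\label{rem:w}
For $s>s_*:=-\log T$, put
$$
w(s)=u(e^{-s/2}\,\cdot\,,e^{-s}),\qquad
F(s)=e^{-s}f\big(e^{-s/2}\,\cdot\,,e^{-s},w(s)\big).
$$
The dilation $\phi\mapsto\phi(\sqrt t\,\cdot)$ is an isometry of $\cH_t$
onto $\cH$, and it carries $u_t+\frac{\nabla u\cdot x}{2t}$ into
$\frac d{dt}[u(\sqrt t\,\cdot,t)]$. In these variables Definition
\ref{def:sol} says that $w\in L^2(s_*,s;\cH)$ and
$w'\in L^2(s_*,s;\cH^\star)$ for every $s>s_*$, and that
\begin{equation}\label{eq:w}
w'+Lw=F.
\end{equation}
Such a function has a representative which is continuous with values in
$\cL$, see \cite[Proposition III.1.2]{Sh}. We always use this
representative.
\end{remark}

Let $\{\psi_k\}_{k\geq1}$ be an orthonormal basis of $L^2(\Sph)$ made of
eigenfunctions of $-\Delta_{\Sph}-a$, with eigenvalues
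$\mu_1\leq\mu_2\leq\cdots\to+\infty$. As in \cite{FP}, we assume throughout
that
\begin{equation}\label{eq:pos}
\mu_1>-\frac{(N-2)^2}4.
\end{equation}
For $m\in\N=\{0,1,\dots\}$ and $k\geq1$ we set
$$
\nu_k=\sqrt{\frac{(N-2)^2}4+\mu_k}>0,\qquad
\alpha_k=\frac{N-2}2-\nu_k,\qquad
\gamma_{m,k}=m-\frac{\alpha_k}2,
$$
$$
V_{m,k}(x)=|x|^{-\alpha_k}P_{k,m}\Big(\frac{|x|^2}4\Big)
\psi_k\Big(\frac x{|x|}\Big),\qquad
P_{k,m}(z)=\sum_{i=0}^m\frac{(-m)_i}{(1+\nu_k)_i}\frac{z^i}{i!},
$$
where $(c)_i=c(c+1)\cdots(c+i-1)$ and $(c)_0=1$. Finally,
$\V_{m,k}=V_{m,k}/\|V_{m,k}\|_{\cL}$. Note that only finitely many pairs
$(m,k)$ have $\gamma_{m,k}$ below any given level. The next statement is
known, see \cite{VZ} for constant $a$ and \cite{FP} in general; we include
its short proof.

\begin{Proposition}\label{p:spec}
The functions $\V_{m,k}$ belong to $\cH$, satisfy
$L\V_{m,k}=\gamma_{m,k}\V_{m,k}$, and form an orthonormal basis of $\cL$.
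\end{Proposition}

The eigenvalue selected by a solution is the limit of its frequency
function
$$
{\mathcal N}(t)=\frac{t\int_{\R^N}\big(|\nabla u|^2
-\frac{a(x/|x|)}{|x|^2}u^2-f(x,t,u)u\big)G(x,t)\,dx}
{\int_{\R^N}u^2\,G(x,t)\,dx}.
$$

\begin{Theorem}\label{t:lin}
Assume \eqref{eq:pos}, and let $u\not\equiv0$ be a weak solution to
\eqref{prob} with $f(x,t,\xi)=h(x,t)\xi$ and $h$ as in \eqref{eq:h}. Then
there are an eigenvalue $\gamma=\gamma_{m_0,k_0}$ of $L$, an eigenfunction
$$
g=\sum_{(m,k)\in J_0}\beta_{m,k}\V_{m,k}\neq0,\qquad
J_0=\{(m,k):\gamma_{m,k}=\gamma\},
$$
and $\eta>0$ such that
\begin{equation}\label{eq:rate}
\big\|t^{-\gamma}u(\sqrt t\,\cdot,t)-g\big\|_{\cH}=O(t^\eta)
\quad\text{as }t\to0^+.
\end{equation}
Moreover,
\begin{equation}\label{eq:freq}
\lim_{t\to0^+}{\mathcal N}(t)=\gamma
\end{equation}
and, for every $\tau\in(0,1)$,
\begin{equation}\label{eq:conv}
\lim_{\lambda\to0^+}\sup_{t\in[\tau,1]}
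\big\|\lambda^{-2\gamma}u(\lambda x,\lambda^2t)
-t^\gamma g(x/\sqrt t)\big\|_{\cH_t}=0.
\end{equation}
For every $\Lambda\in(0,\sqrt T)$ and $(m,k)\in J_0$,
\begin{multline}\label{eq:beta}
\beta_{m,k}=\Lambda^{-2\gamma}\int_{\R^N}u(\Lambda x,\Lambda^2)
\V_{m,k}(x)G(x,1)\,dx\\
+2\int_0^\Lambda\lambda^{1-2\gamma}\bigg(\int_{\R^N}
f\big(\lambda x,\lambda^2,u(\lambda x,\lambda^2)\big)
\V_{m,k}(x)G(x,1)\,dx\bigg)d\lambda.
\end{multline}
\end{Theorem}

Since $h$ is only required to be measurable, we may take $h=f(x,t,u)/u$.
The semilinear case then reduces to the linear one.

\begin{Theorem}\label{t:semi}
Assume \eqref{eq:pos}, and let $u\not\equiv0$ be a weak solution to
\eqref{prob}, with $f$ continuous and \eqref{eq:semi} in force. Then all the
conclusions of Theorem \ref{t:lin} hold.
\end{Theorem}

These statements contain the main results of \cite{FP}, Theorems 1.5 and
1.6 in the arXiv numbering. The two convergences asserted there, in
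$L^2(\tau,1)$ for the $\cH_t$-norm and uniformly on $[\tau,1]$ for the
$\cL_t$-norm, both follow from \eqref{eq:conv}. Several hypotheses of
\cite{FP} turn out to be unnecessary: the $L^{N/2}$ conditions on $h$ and
$h_t$, the bounds on the derivatives of the nonlinearity, and the conditions
on $tu_t$ and on a weighted moment of $u$.

The proof in \cite{FP} starts from a perturbed version of the monotonicity
formula of Poon \cite{poon}. It continues with a compactness argument for
rescaled solutions, the identification of their limits, and separate proofs
of nondegeneracy and uniqueness of the limit. The later electromagnetic and
fractional versions \cite{FP2,FPS} follow the same scheme and keep a
hypothesis on the time derivative of the potential; we know of no other
proof. Here ${\mathcal N}$ is never differentiated. We solve \eqref{eq:w}
forward in $s$ on the eigenspaces above a level $\omega$, and backward from
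$+\infty$ on the remaining ones. The Green function of this procedure obeys
a bound independent of $\omega$ (Lemma \ref{l:green}). Letting
$\omega\to+\infty$ shows that $w$ cannot decay faster than every
exponential, and taking $\omega$ just above the decay rate of $w$ gives
\eqref{eq:rate}.

The unique continuation statements of \cite{FP} follow as well.

\begin{Corollary}\label{c:uc}
Assume \eqref{eq:pos}, and let $u$ be a weak solution to \eqref{prob} in the
linear case \eqref{eq:h} or in the semilinear case \eqref{eq:semi}. Each of
the following conditions implies $u\equiv0$:
\begin{itemize}
\item[(i)] $u(x,t)=O((|x|^2+t)^n)$ as $(x,t)\to(0,0)$, for every $n\in\N$;
\item[(ii)] $u(\cdot,t_0)=0$ for some $t_0\in(0,T)$.
\end{itemize}
\end{Corollary}

The ingredients of our argument have a long history. Splitting the variation
of constants formula is the Lyapunov-Perron method. We use it as in
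Levinson's theorem on integrable perturbations of diagonal systems
\cite{Le}; see \cite{AN} for asymptotic expansions in Banach spaces. For
parabolic equations with bounded coefficients, local asymptotics were
obtained through self-similar variables by X.-Y. Chen \cite{CH}. The idea of
deriving parabolic unique continuation from bounds for the Hermite operator
which are uniform in the spectral parameter comes from Escauriaza \cite{E}
and Escauriaza and Vega \cite{EV}, see also \cite{KT,JLR}. The estimates of
\cite{JLR} reach potentials in $L^{N/2,\infty}$, but need a smallness
condition which \eqref{eq:pos} does not provide. Carleman estimates for
Hardy type potentials are proved in \cite{BGM}. Finally, the Laguerre
integral in Lemma \ref{l:lag} is classical, and weighted bounds of this kind
underlie the smoothing estimates for the harmonic oscillator in
\cite{BR,XC,Su}. Our contribution is to observe that this integral, used in
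each angular mode separately, makes Levinson's argument work for all
perturbations satisfying \eqref{eq:h}.

Section \ref{s:pre} contains a Hardy inequality and the pointwise bound
which reduces Theorem \ref{t:semi} to Theorem \ref{t:lin}. In Section
\ref{s:green} we prove Proposition \ref{p:spec} and estimate the Green
function. The main results are proved in Section \ref{s:asym}. No result of
\cite{FP} is assumed.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product
of $\cL$.
\item[-] A pair $(m,k)$ is abbreviated to $j$, and
$\phi_j=\int_{\R^N}\phi\,\V_j\,G(x,1)\,dx$.
\item[-] ${\rm const}$ stands for positive constants depending only on $N$,
$a$, $T$ and the quantities in \eqref{eq:h} or \eqref{eq:semi}. In
particular, they never depend on $\omega$.
\end{itemize}

\section{A Hardy type inequality and a pointwise bound}\label{s:pre}

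The first lemma is the Gaussian Hardy inequality of \cite{poon,FP}, in the
form we need.

\begin{Lemma}\label{l:hardy}
For $\phi\in\cH$ we have $\|\phi/|x|\|\leq\const\|\phi\|_{\cH}$, and
$\big(\langle L\phi,\phi\rangle+\frac N4\|\phi\|^2\big)^{1/2}$ is an
equivalent norm on $\cH$.
\end{Lemma}

\begin{pf}
By density we may take $\phi\in C^\infty_{\rm c}(\R^N)$. With $r=|x|$, an
integration by parts in $r$ gives
$$
0\leq\Big\|\partial_r\phi+\frac{N-2}{2r}\phi\Big\|^2
=\|\partial_r\phi\|^2-\frac{(N-2)^2}4\|\phi/r\|^2+\frac{N-2}4\|\phi\|^2.
$$
This proves the first assertion, and hence the boundedness of $L$. The
definition of $\mu_1$, applied on each sphere, yields
$\langle L\phi,\phi\rangle\geq\|\partial_r\phi\|^2+\mu_1\|\phi/r\|^2$.
Therefore
$$
\nu_1^2\|\phi/r\|^2\leq\langle L\phi,\phi\rangle+\frac{N-2}4\|\phi\|^2.
$$
Since $\|\nabla\phi\|^2\leq\langle L\phi,\phi\rangle
+\|a\|_{L^\infty}\|\phi/r\|^2$, the second assertion follows.
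\end{pf}

The second lemma is used only in the semilinear case. It is a rescaled form
of the classical local boundedness estimate, see \cite{AS}, which in our
situation follows directly from Young's inequality.

\begin{Lemma}\label{l:point}
Let $u$ be a weak solution to \eqref{prob} and assume \eqref{eq:semi}. For
every $T'\in(0,T)$ there is $C>0$ such that
$$
|u(x,t)|\leq C\big(1+|x|^{-\frac N{p+1}}\big)
\quad\text{for all }t\in(0,T')\text{ and a.e. }x\in\R^N.
$$
\end{Lemma}

\begin{pf}
Testing with $\zeta/G$, where $\zeta\in C_{\rm c}^\infty(\R^N\times(0,T))$,
shows that \eqref{prob} holds in the sense of distributions. Fix $x_0\neq0$
and $t_0\in(0,T')$, and put
$$
r=\min\{|x_0|/2,\sqrt{T-T'},1\},\qquad
U(y,s)=r^{\frac N{p+1}}u(x_0+ry,t_0-r^2s).
$$
Let $Q_\rho=\{|y|<\rho,\ -\rho^2<s<0\}$ and $\ell=\frac{p+1}{p-1}$, so that
$\ell>\frac N2$. In $Q_1$ we have $U_s-\Delta U=cU$, with
$|c|\leq\|a\|_{L^\infty}+C_f+C_fr^{2-N/\ell}|U|^{p-1}$. Hence, by
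\eqref{eq:semi},
$$
\|U\|_{L^\infty_sL^{p+1}_y(Q_1)}+\|c\|_{L^\infty_sL^\ell_y(Q_1)}
\leq{\rm const}.
$$
Given $\frac12\leq\rho_2<\rho_1\leq1$, take a smooth function $\chi$
supported in $\{|y|<\rho_1,\ s>-\rho_1^2\}$ and equal to $1$ on
$Q_{\rho_2}$. For $s<0$,
$$
(\partial_s-\Delta)(\chi U)=(c\chi+\chi_s+\Delta\chi)U
-2\mathop{\rm div}(U\nabla\chi).
$$
Let $p+1\leq d_1\leq d_2\leq\infty$ and $\vartheta=\frac1{d_1}-\frac1{d_2}$.
We convolve with the heat kernel and use the inequalities of H\"older and
Young, noting that $\frac1{d_1}+\frac1\ell<1$. This gives
$$
\|U\|_{L^\infty_sL^{d_2}_y(Q_{\rho_2})}\leq
C\,\|U\|_{L^\infty_sL^{d_1}_y(Q_{\rho_1})}
\int_0^1\Big(\sigma^{-\frac N2(\vartheta+\frac1\ell)}
+\sigma^{-\frac12-\frac N2\vartheta}\Big)d\sigma,
$$
with $C$ independent of $(x_0,t_0)$. The integral is finite if
$\vartheta<\min\{\frac2N-\frac1\ell,\frac1N\}$. A fixed finite number of
such steps thus leads from the exponent $p+1$ on $Q_1$ to the exponent
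$\infty$ on $Q_{1/2}$. In other words, $|u|\leq Cr^{-N/(p+1)}$ a.e. in the
cylinder $\{|x-x_0|<r/2,\ 0<t-t_0<r^2/4\}$.

These cylinders cover $(\R^N\setminus\{0\})\times(0,T')$, so the stated
bound holds for a.e. $(x,t)$. It extends to every $t$ because $w$ is
continuous with values in $\cL$.
\end{pf}

\section{Spectrum and Green function of the Ornstein-Uhlenbeck
operator}\label{s:green}

Up to a constant factor, $P=P_{k,m}$ is the Laguerre polynomial of degree
$m$ and order $\nu=\nu_k$. We use two standard facts, see
\cite[\S5.1 and Theorem 5.7.1]{Sz}: $P$ solves
\begin{equation}\label{eq:lag}
zP''+(1+\nu-z)P'+mP=0,
\end{equation}
and $\{P_{k,m}\}_{m\in\N}$ is an orthogonal basis of
$L^2((0,\infty),z^\nu e^{-z}dz)$.

\medskip
\begin{pfn}{Proposition \ref{p:spec}}
The substitution $z=r^2/4$ turns $r^{N-1-2\alpha_k}e^{-r^2/4}dr$ into a
multiple of $z^{\nu_k}e^{-z}dz$. Hence the $\V_j$ form an orthonormal basis
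of $\cL$. From \eqref{eq:lag} and $\alpha_k(\alpha_k+2-N)=\mu_k$ we get, in
$\R^N\setminus\{0\}$,
$$
LV_{m,k}=r^{-\alpha_k}\Big(-zP''-(1+\nu_k-z)P'-\frac{\alpha_k}2P\Big)\psi_k
=\gamma_{m,k}V_{m,k}.
$$
Cutting off near $0$ and $\infty$ and mollifying, one approximates in the
$\cH$-norm, by functions in $C_{\rm c}^\infty(\R^N\setminus\{0\})$, any
$\phi\in H^1_{\rm loc}(\R^N\setminus\{0\})$ such that $\phi$, $|\nabla\phi|$
and $\phi/|x|$ belong to $\cL$. This applies to $V_{m,k}$ because $\nu_k>0$,
and to every element of $\cH$ by Lemma \ref{l:hardy}. Thus $V_{m,k}\in\cH$
and the equation holds in $\cH^\star$.
\end{pfn}

Since $\langle(L+\frac N4)\V_j,\phi\rangle=(\gamma_j+\frac N4)\phi_j$ and
$\gamma_j+\frac N4>0$, the $\V_j$ are also orthogonal and complete in $\cH$
for the equivalent norm of Lemma \ref{l:hardy}. Consequently, with $\simeq$
meaning equality up to two-sided constants,
\begin{equation}\label{eq:norm}
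\|\phi\|_{\cH}^2\simeq\sum_j\big(\gamma_j+\tfrac N4\big)\phi_j^2
\quad\text{for }\phi\in\cH.
\end{equation}
The Hardy inequality bounds $\|\V_j/|x|\|^2$ only by a quantity which grows
like $\gamma_j$. In fact these norms are bounded.

\begin{Lemma}\label{l:lag}
For all $m\in\N$ and $k\geq1$, $\ \|\V_{m,k}/|x|\|^2=\dfrac1{4\nu_k}$.
\end{Lemma}

\begin{pf}
The polynomial $P'$ has lower degree than $P$, so it is orthogonal to $P$.
Integrating by parts,
$$
\nu\int_0^\infty P^2z^{\nu-1}e^{-z}dz
=\int_0^\infty(P^2-2PP')z^\nu e^{-z}dz
=\int_0^\infty P^2z^\nu e^{-z}dz.
$$
As $|x|^2=4z$, this is the claim.
\end{pf}

From now on we put $\delta=\e/2\in(0,1)$ and
$$
W(x)=(1+|x|^{-2})^{\frac{1-\delta}2},\qquad
K(s)=(1+|s|^{-1})^{1-\frac\delta2}.
$$
Then $K\in L^1_{\rm loc}(\R)$ and, by Lemma \ref{l:hardy},
\begin{equation}\label{eq:W}
\|\phi\|\leq\|W\phi\|\leq\const\|\phi\|_{\cH}.
\end{equation}
If $\Phi/W\in\cL$, the coefficients $\Phi_j=(\Phi/W,W\V_j)$ are well
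defined. For $\omega\in\R$ we introduce the Green function of
$\frac d{ds}+L-\omega$,
$$
R_\omega(s)\Phi=
\begin{cases}
\displaystyle\phantom{-}\sum_{\gamma_j>\omega}
e^{-(\gamma_j-\omega)s}\,\Phi_j\V_j,&\text{if }s\geq0,\\[14pt]
\displaystyle-\sum_{\gamma_j\leq\omega}
e^{-(\gamma_j-\omega)s}\,\Phi_j\V_j,&\text{if }s<0,
\end{cases}
$$
where the value $s=0$ is used only for $\Phi\in\cH$. By \eqref{eq:norm},
\begin{equation}\label{eq:tail}
\|R_\omega(s)\phi\|_{\cH}^2\leq\const\sum_{\gamma_j>\omega}
\big(\gamma_j+\tfrac N4\big)\phi_j^2
\quad\text{for }s\geq0\text{ and }\phi\in\cH.
\end{equation}
The following is the main estimate of the paper.

\begin{Lemma}\label{l:green}
There is $C_1=C_1(N,a,\delta)$ such that, for all $\omega\in\R$, $s\neq0$,
and $\Phi$ with $\Phi/W\in\cL$,
$$
\|WR_\omega(s)\Phi\|+(1+|\omega|)^{-1/2}\|R_\omega(s)\Phi\|_{\cH}
\leq C_1K(s)\,\|\Phi/W\|.
$$
\end{Lemma}

\begin{pf}
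Let $b_j=e^{-|\gamma_j-\omega||s|/2}$ if $j$ occurs in the sum defining
$R_\omega(s)$, and $b_j=0$ otherwise. Set $B\phi=\sum_jb_j\phi_j\V_j$ and
$S=1+|s|^{-1}$. Then $\|B\phi\|\leq\|\phi\|$. Since
$\gamma_jb_j^2\leq|\omega|+|s|^{-1}$, \eqref{eq:norm} gives
\begin{equation}\label{eq:B1}
\|B\phi\|_{\cH}^2\leq\const(1+|\omega|)\,S\,\|\phi\|^2
\quad\text{for }\phi\in\cL.
\end{equation}
For fixed $k$, the numbers $\gamma_{m,k}$ with $b_{m,k}\neq0$ are spaced one
unit apart and lie on one side of $\omega$. Hence
$$
\sum_mb_{m,k}^2\leq\sum_{n=0}^\infty e^{-n|s|}\leq S.
$$
Different angular modes remain orthogonal after division by $|x|$. By the
triangle inequality, Lemma \ref{l:lag}, and the Cauchy-Schwarz inequality,
$$
\Big\|\frac{B\phi}{|x|}\Big\|^2
=\sum_k\Big\|\sum_mb_{m,k}\phi_{m,k}\frac{\V_{m,k}}{|x|}\Big\|^2
\leq\frac1{4\nu_1}\sum_k\Big(\sum_mb_{m,k}|\phi_{m,k}|\Big)^2
\leq\frac S{4\nu_1}\|\phi\|^2.
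$$
H\"older's inequality now yields
\begin{equation}\label{eq:B2}
\|WB\phi\|^2\leq\Big(\|B\phi\|^2+\Big\|\frac{B\phi}{|x|}\Big\|^2
\Big)^{1-\delta}\|B\phi\|^{2\delta}\leq\const S^{1-\delta}\|\phi\|^2.
\end{equation}
So the operator $WB:\cL\to\cL$ and its adjoint have norm at most
$\const S^{(1-\delta)/2}$. The function $\phi=(WB)^*(\Phi/W)$ has
coefficients $\phi_j=(\Phi/W,WB\V_j)=b_j\Phi_j$. Therefore
$$
R_\omega(s)\Phi=\pm B\phi,\qquad
\|\phi\|\leq\const S^{\frac{1-\delta}2}\|\Phi/W\|.
$$
It remains to apply \eqref{eq:B2} and \eqref{eq:B1} to this $\phi$, and to
note that $S^{1-\delta}\leq S^{1-\delta/2}=K(s)$.
\end{pf}

We shall also use the following property of $K$. If $\kappa>0$ and
$s_0<s_1\leq+\infty$, then
\begin{equation}\label{eq:K}
\sup_{s\in\R}\int_{s_0}^{s_1}K(s-\sigma)e^{-\kappa\sigma}d\sigma
\quad\text{is finite, and tends to $0$ as $s_0\uparrow s_1$.}
\end{equation}
Indeed, for any $\rho>0$ it is at most
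$e^{-\kappa s_0}\int_{-\rho}^\rho K+K(\rho)\int_{s_0}^{s_1}
e^{-\kappa\sigma}d\sigma$.

\section{The asymptotic analysis}\label{s:asym}

In the three lemmas of this section, $u$ is a weak solution in the linear
case \eqref{eq:h}, and $w$, $F$ are as in Remark \ref{rem:w}. From
\eqref{eq:h} we have $t|h(\sqrt t\,x,t)|\leq C_2t^\delta W^2(x)$ with
$C_2=C_h(1+T^{1-\delta})$, so that
\begin{equation}\label{eq:F}
\|F(s)/W\|\leq C_2e^{-\delta s}\|Ww(s)\|.
\end{equation}
Testing \eqref{eq:w} with $\V_j$ gives $w_j'+\gamma_jw_j=F_j$, that is,
\begin{equation}\label{eq:ode}
e^{\gamma_js}w_j(s)=e^{\gamma_js_0}w_j(s_0)
+\int_{s_0}^se^{\gamma_j\sigma}F_j(\sigma)\,d\sigma
\quad\text{for all }s,s_0>s_*.
\end{equation}
We first check that $w$ grows at most exponentially. This is a Gronwall
argument with a singular kernel, compare \cite[Lemma 7.1.1]{He}.

\begin{Lemma}\label{l:growth}
We have $w(s)\in\cH$ for every $s>s_*$, and there is $C_3>0$ such that
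$$
\|w(s)\|_{\cH}\leq C_3e^{C_3(s-s_0)}\|w(s_0)\|_{\cH}
\quad\text{for all }s\geq s_0>s_*.
$$
\end{Lemma}

\begin{pf}
Almost every $s_0$ satisfies $w(s_0)\in\cH$, so it suffices to prove the
estimate whenever this condition holds. We set $\|w(s)\|_{\cH}=+\infty$ if
$w(s)\notin\cH$. Take $\omega=-N/4$, which lies below all eigenvalues. By
\eqref{eq:ode}, the identity
$$
e^{\omega s}w(s)=e^{\omega s_0}R_\omega(s-s_0)w(s_0)
+\int_{s_0}^se^{\omega\sigma}R_\omega(s-\sigma)F(\sigma)\,d\sigma
$$
holds coefficient by coefficient. Hence it holds in $\cH$ whenever the
integral converges absolutely in $\cH$. For $A>0$, let
$y(s)=e^{(\omega-A)(s-s_0)}\|w(s)\|_{\cH}$, a locally integrable function.
From \eqref{eq:tail}, Lemma \ref{l:green}, \eqref{eq:F}, and \eqref{eq:W} we
obtain
\begin{equation}\label{eq:gron}
y(s)\leq D+\int_{s_0}^sK_A(s-\sigma)y(\sigma)\,d\sigma
\quad\text{for all }s\geq s_0,
\end{equation}
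where $D=\const\|w(s_0)\|_{\cH}$ and $K_A(s)=\const e^{-As}K(s)$. Fix $A$ so
large that $\int_0^\infty K_A\leq\frac12$. Then $Y=(y-2D)^+$ satisfies
$Y(s)\leq\int_{s_0}^sK_A(s-\sigma)Y(\sigma)\,d\sigma$. Integrating,
$\int_{s_0}^sY\leq\frac12\int_{s_0}^sY<\infty$ for every $s$. Thus $y\leq2D$
almost everywhere, and then everywhere by \eqref{eq:gron}.
\end{pf}

By Lemma \ref{l:growth}, the decay rate
\begin{equation}\label{eq:gamma}
\gamma:=\sup\big\{\omega\in\R:\ \|w(s)\|_{\cH}=O(e^{-\omega s})
\text{ as }s\to+\infty\big\}
\end{equation}
belongs to $(-\infty,+\infty]$. Since $F$ decays faster than $w$, we can
expand $w$ slightly beyond this rate.

\begin{Lemma}\label{l:rep}
Let $\omega<\gamma+\delta$ be a real number and $s_0>s_*$. If
$\gamma_j\leq\omega$, the limit
\begin{equation}\label{eq:betaj}
\beta_j:=\lim_{s\to+\infty}e^{\gamma_js}w_j(s)
=e^{\gamma_js_0}w_j(s_0)+\int_{s_0}^\infty e^{\gamma_j\sigma}
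F_j(\sigma)\,d\sigma
\end{equation}
exists and is finite. For all $s\geq s_0$,
\begin{multline}\label{eq:rep}
e^{\omega s}\Big(w(s)-\sum_{\gamma\leq\gamma_j\leq\omega}
\beta_je^{-\gamma_js}\V_j\Big)\\
=e^{\omega s_0}R_\omega(s-s_0)w(s_0)
+\int_{s_0}^\infty e^{\omega\sigma}R_\omega(s-\sigma)F(\sigma)\,d\sigma,
\end{multline}
and the right hand side is bounded in $\cH$ for $s\geq s_0$.
\end{Lemma}

\begin{pf}
Choose $\kappa>0$ with $\omega+\kappa<\gamma+\delta$. By \eqref{eq:F},
\eqref{eq:W}, \eqref{eq:gamma}, and Lemma \ref{l:growth}, there is $C$ such
that $e^{\omega\sigma}\|F(\sigma)/W\|\leq Ce^{-\kappa\sigma}$ for all
$\sigma\geq s_0$. As $|F_j|\leq\|F/W\|\,\|W\V_j\|$, we can let $s\to+\infty$
in \eqref{eq:ode} and obtain \eqref{eq:betaj}. By \eqref{eq:gamma},
$\beta_j=0$ if $\gamma_j<\gamma$.

By Lemma \ref{l:green} and \eqref{eq:K}, the integral in \eqref{eq:rep}
converges absolutely in $\cH$ and is bounded uniformly in $s$. The other
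term on the right is bounded by \eqref{eq:tail}. Finally, the two sides of
\eqref{eq:rep} have the same coefficients. For $\gamma_j>\omega$ this is
\eqref{eq:ode}, and for $\gamma_j\leq\omega$ it is \eqref{eq:betaj} with $s$
in place of $s_0$.
\end{pf}

The next lemma is where the uniformity in $\omega$ is used.

\begin{Lemma}\label{l:finite}
If $u\not\equiv0$, then $\gamma<+\infty$.
\end{Lemma}

\begin{pf}
The set $\{s:w(s)\neq0\}$ is open and nonempty. Let $s_1\leq+\infty$ be its
supremum, so that $F(\sigma)=0$ for $\sigma>s_1$. By \eqref{eq:K} we can fix
$s_0<s_1$ such that $w(s_0)\neq0$ and
$$
C_1C_2\sup_{s\in\R}\int_{s_0}^{s_1}K(s-\sigma)e^{-\delta\sigma}d\sigma
\leq\frac12.
$$
Suppose that $\gamma=+\infty$. Then, for every $\omega\in\R$,
$$
M_\omega=\sup_{s\geq s_0}e^{\omega(s-s_0)}\|Ww(s)\|
$$
is finite, and \eqref{eq:rep} holds with an empty sum. We multiply
\eqref{eq:rep} by $e^{-\omega s_0}W$ and take norms in $\cL$. We estimate
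the first term on the right by \eqref{eq:W} and \eqref{eq:tail}, and the
integral by Lemma \ref{l:green} and \eqref{eq:F}. The result is
$$
M_\omega\leq\const\Big(\sum_{\gamma_j>\omega}
\big(\gamma_j+\tfrac N4\big)w_j(s_0)^2\Big)^{1/2}+\frac12M_\omega.
$$
Since $w(s_0)\in\cH$, the sum tends to $0$ as $\omega\to+\infty$, and
therefore so does $M_\omega$. This is impossible, because
$M_\omega\geq\|w(s_0)\|>0$.
\end{pf}

\begin{pfn}{Theorem \ref{t:lin}}
Let $\gamma$ be given by \eqref{eq:gamma}; it is finite by Lemma
\ref{l:finite}. Choose $\eta\in(0,\delta)$ such that $(\gamma,\gamma+\eta]$
contains no eigenvalue. Lemma \ref{l:rep} with $\omega=\gamma+\eta$ gives
$$
\|w(s)-e^{-\gamma s}g\|_{\cH}=O(e^{-(\gamma+\eta)s})
\quad\text{as }s\to+\infty,\qquad
g:=\sum_{\gamma_j=\gamma}\beta_j\V_j,
$$
where an empty sum is zero. If $g$ were zero, this would contradict the
definition of $\gamma$. Hence $\gamma$ is an eigenvalue, $g$ is a
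corresponding eigenfunction, and \eqref{eq:rate} holds.

The other assertions follow by changes of variables. We have
$$
{\mathcal N}(e^{-s})=\frac{\langle Lw(s),w(s)\rangle-(F(s)/W,Ww(s))}
{\|w(s)\|^2},
$$
and $|(F(s)/W,Ww(s))|\leq\const e^{-\delta s}\|w(s)\|_{\cH}^2$ by
\eqref{eq:F} and \eqref{eq:W}. Since $e^{\gamma s}w(s)\to g$ in $\cH$, the
quotient tends to $\langle Lg,g\rangle/\|g\|^2=\gamma$, which is
\eqref{eq:freq}. If $e^{-s}=\lambda^2t$, the norm in \eqref{eq:conv} equals
$t^\gamma\|e^{\gamma s}w(s)-g\|_{\cH}$, which is $O(\lambda^{2\eta})$
uniformly for $t\in[\tau,1]$. Finally, \eqref{eq:beta} is \eqref{eq:betaj}
with $e^{-s_0}=\Lambda^2$ and $e^{-\sigma}=\lambda^2$.
\end{pfn}

\begin{pfn}{Theorem \ref{t:semi}}
Put $h=f(x,t,u)/u$ where $u\neq0$, and $h=0$ elsewhere. Then $f(x,t,u)=hu$
and $|h|\leq C_f(1+|u|^{p-1})$. By Lemma \ref{l:point}, for every $T'<T$ the
function $h$ satisfies \eqref{eq:h} on $(0,T')$ with
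$$
\e=2-\frac{N(p-1)}{p+1}\in(0,2).
$$
If $T'$ is close to $T$, then $u\not\equiv0$ in $\R^N\times(0,T')$ and
Theorem \ref{t:lin} applies there. By \eqref{eq:rate}, $\gamma$ and $g$ do
not depend on $T'$, so \eqref{eq:beta} holds for every $\Lambda<\sqrt T$.
\end{pfn}

\begin{pfn}{Corollary \ref{c:uc}}
As in the preceding proof, it is enough to treat the linear case. Suppose
that $u\not\equiv0$. Under (i), $t^{-\gamma}u(\sqrt t\,x,t)\to0$ uniformly
on bounded sets as $t\to0^+$, which contradicts \eqref{eq:rate} because
$g\neq0$. Under (ii), Lemma \ref{l:growth} gives $w(s)=0$ for
$s\geq-\log t_0$. Then $\gamma=+\infty$, which contradicts Lemma
\ref{l:finite}.
\end{pfn}

\end{document}
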